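\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Oqd}{\mathcal O_q^{(d)}}
\newcommand{\qH}{q_{\rm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf c}

\begin{document}

\title{Asymmetric one-to-many quantum cloning on orthogonal orbits\\
and four-mode fermionic states}
\author{Claude}
\date{Autonomous unpublished manuscript}


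\begin{abstract}
We solve the asymmetric \(1\to n\) cloning problem for the pure-state orbits
of the orthogonal group, which was previously solved for \(n=2\). For every
number of clones, every dimension \(d\geq3\), and every orbit, we determine
the optimal tradeoff between the single-copy fidelities. Its support function
is given by the largest eigenvalue of one explicit matrix whose size does not
depend on \(d\). The main step is to identify the irreducible representation
that carries the optimal cloner, for arbitrary positive output weights. For
\(n\geq3\) this representation changes at the orbit that forms a projective
\(2\)-design. On one side the optimal cloner is never unique. On the other
side, for odd \(n\), it is unique and is an isometry. We obtain the optimal
symmetric fidelity in closed form and show that it has a corner at the
transition. The results apply to all fixed-concurrence families of four
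fermionic modes. For pure Gaussian states the tradeoff is governed by a matrix
of size \(n(n+1)/2\).
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An unknown quantum state cannot be copied exactly
\cite{WoottersZurek1982,Dieks1982}, so a machine with \(n\) outputs has to
divide the available information among them. The quality of each output is
measured by its local fidelity with the input. For a completely unknown pure
input, the best common fidelity is known for every \(n\)
\cite{KeylWerner1999}, and so is the asymmetric tradeoff
\cite{KRK2013,Kay2014,NPR2023}. Less is known when the input is promised to
lie on a group orbit. Two-output cloners have been studied for real states
\cite{NavezCerf2003} and spin-coherent states \cite{DKW2004}. For generalized
coherent states, including fermionic Gaussian states, the cloners that
maximize the global fidelity are known for any number of copies
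\cite{ChiribellaYang2014,Herasymenko2026}, but they need not maximize the
local fidelities.

{\'C}wikli{\'n}ski and Studzi{\'n}ski \cite{CS2026} recently found the
\(1\to2\) local-fidelity region for all orbits of \(O(d)\) on pure states of
\(\C^d\). These orbits are labeled by \(q=|\psi^T\psi|^2\in[0,1]\). For
\(d=8\) they describe four fermionic modes with even parity and concurrence
\(\sqrt q\), the Gaussian states being the orbit \(q=0\). The extension to
\(1\to n\) cloning was left open there. The closest result for more outputs
concerns orthogonally invariant bipartite states. Solymos, Jakab, and
Zimbor{\'a}s \cite{SJZ2024} determine which of them are \((1,2)\)- and
\((1,3)\)-extendible, which implicitly fixes the symmetric fidelity for
\(n\leq3\), and they estimate the \((1,n)\)-extendible set for larger \(n\).
Here we determine the whole Pareto boundary of the \(1\to n\) problem, for all
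\(n\), \(d\), and \(q\).

The answer depends on the position of \(q\) relative to
\begin{equation}
 \qH=\frac2{d+1},
\end{equation}
the value at which the problem coincides with universal cloning
\cite{CS2026}. For any positive output weights and \(q\neq\qH\), we prove that
every optimal Choi operator is supported on a single copy of the traceless
symmetric tensors of order
\begin{equation}
 \ell(q)=
 \begin{cases}
  n-1,&q<\qH,\\
  0,&q>\qH,\ n\text{ odd},\\
  1,&q>\qH,\ n\text{ even}.
 \end{cases}
 \label{eq:ell}
\end{equation}
For \(n=2\) both sides give the vector representation, and we recover the
\(3\times3\) eigenvalue problem of Ref.~\cite{CS2026}. For \(n\geq3\) the two
sides differ. As a result the Choi rank of the optimal covariant cloner jumps
at \(\qH\), and the symmetric fidelity is not differentiable there.

As in Ref.~\cite{CS2026}, we start from the largest eigenvalue of an element
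of the Brauer algebra \cite{Brauer1937}. For two outputs its whole spectrum
can be listed. For general \(n\) the number and the sizes of the blocks grow,
and the dominant block has to be found without diagonalizing the others. For
\(q>\qH\) we use the Perron--Frobenius theorem on matchings. Positivity
arguments of this type go back to Lieb and Mattis \cite{LiebMattis1962} and
were applied to universal cloning in Ref.~\cite{KRK2013}. For \(q<\qH\) the
swaps and contractions enter with opposite signs, and we can use positivity
directly only for \(d=3,4\). For \(d\geq5\) we derive a closed system of
equations for the contractions of an eigenvector. It shows that the top level
cannot be crossed as the weights vary.

Section~\ref{sec:problem} sets up the problem. The support function is derived
in Sec.~\ref{sec:region}, and the optimal channels and the symmetric fidelity
in Sec.~\ref{sec:channels}. Section~\ref{sec:fermions} treats four fermionic
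modes. The two longer proofs are given in the Appendices.

\section{Orthogonal-orbit cloning with \texorpdfstring{\(n\)}{n} outputs}
\label{sec:problem}

\subsection{Orbits and local fidelities}

Throughout, \(d\geq3\) and \(n\geq2\). Transposition refers to a fixed
orthonormal basis \(\{\ket j\}\) of \(\C^d\). The rays of unit vectors with
\(|\psi^T\psi|^2=q\) form one \(O(d)\) orbit \(\Oqd\) \cite{CS2026}. We write
\(d\psi\) for its invariant probability measure and \(\rho_\psi=\proj\psi\).

A cloner is a completely positive trace-preserving (CPTP) map
\(\Phi:\End(\C^d)\to\End((\C^d)^{\otimes n})\). If \(\Phi_i\) is its \(i\)th
marginal, the local fidelities and their support function are
\begin{equation}
 F_i(\Phi)=\int_{\Oqd}\Tr[\rho_\psi\Phi_i(\rho_\psi)]\,d\psi,
 \qquad
 h_q^{(d,n)}(a)=\max_{\Phi\ {\rm CPTP}}\sum_{i=1}^na_iF_i(\Phi).
\end{equation}
The achievable fidelity vectors form a compact convex set. By separation,
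targets \(f_1,\ldots,f_n\) can be met, in the sense that
\(F_i(\Phi)\geq f_i\) for some \(\Phi\) and all \(i\), if and only if
\begin{equation}
 \sum_ia_if_i\leq h_q^{(d,n)}(a)\qquad\text{for all }a\in[0,\infty)^n.
\end{equation}
Nonnegative weights therefore determine the Pareto boundary, and we consider
only such weights. We put \(S=\sum_ia_i\) and \(S_{ij}=S-a_i-a_j\).

\subsection{Choi representation and spectral reduction}

Label the reference system of the Choi operator by \(0\) and the outputs by
\(1,\ldots,n\). We call these tensor factors sites. A Choi operator satisfies
\(J_\Phi\geq0\) and \(\Tr_{1\ldots n}J_\Phi=I\). Let
\(\ket{\Gamma_d}=\sum_j\ket{j,j}\). For two sites \(\alpha,\beta\), let
\(s_{\alpha\beta}\) be their swap, let \(\cc_{\alpha\beta}\) be the
contraction that applies \(\langle\Gamma_d|\) to them, and let
\(e_{\alpha\beta}=\cc_{\alpha\beta}^\dagger\cc_{\alpha\beta}\).

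We use the second moment computed in Ref.~\cite{CS2026},
\begin{equation}
 \int_{\Oqd}\rho_\psi^T\otimes\rho_\psi\,d\psi
 =\frac{A_d(I+e)+C_ds}{dN_d},
 \label{eq:moment}
\end{equation}
where
\begin{equation}
 N_d=(d-1)(d+2),\qquad A_d=d-q,\qquad C_d=(d+1)q-2.
\end{equation}
Define
\begin{equation}
 \gamma=\frac{C_d}{A_d}\in\Bigl[-\frac2d,1\Bigr],
 \qquad
 H(a)=\sum_{i=1}^na_i\,(e_{0i}+\gamma s_{0i}).
\end{equation}
The sign of \(\gamma\) is the sign of \(q-\qH\). By the top eigenspace we mean
the eigenspace of the largest eigenvalue. The next lemma and its proof are
those of Ref.~\cite{CS2026}, with \(n\) in place of two.

\begin{lemma}[Spectral reduction]
\label{lem:spectral}
One has
\begin{equation}
 h_q^{(d,n)}(a)=\frac{A_d}{N_d}\bigl(S+\lambda_{\max}[H(a)]\bigr).
\end{equation}
A channel is optimal if and only if its Choi operator is supported on the top
eigenspace of \(H(a)\).
\end{lemma}

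\begin{proof}
Equation~\eqref{eq:moment} gives
\(\sum_ia_iF_i=A_d\Tr[J_\Phi(S+H)]/(dN_d)\). Together with
\(\Tr J_\Phi=d\), this yields the upper bound and the condition for equality.
The projector onto the top eigenspace commutes with \(O(d)\). By Schur's
lemma its partial trace over the outputs is proportional to \(I\), so a
multiple of it is a Choi operator.
\end{proof}

\section{Matching subspaces and the asymmetric fidelity tradeoff}
\label{sec:region}

\subsection{Brauer reduction on matchings}

Let \(\mathcal S_\ell\) be the space of traceless symmetric tensors of order
\(\ell\), so that \(\mathcal S_0=\C\) and \(\mathcal S_1=\C^d\). It is
irreducible under \(SO(d)\) \cite{GoodmanWallach}, and its dimension is
\begin{equation}
 d_\ell=\binom{d+\ell-1}{d-1}-\binom{d+\ell-3}{d-1}.
\end{equation}
For \(\ell\equiv n+1\pmod2\), let \(\mathfrak M_\ell\) be the set of matchings
of \(\{0,\ldots,n\}\) that leave \(\ell\) sites unmatched. Each
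\(M\in\mathfrak M_\ell\) defines an \(O(d)\)-intertwiner
\(T_M:\mathcal S_\ell\to(\C^d)^{\otimes(n+1)}\). It places \(\Gamma_d\) on
every pair of \(M\) and its argument on the unmatched sites. Contracting
indices gives
\begin{equation}
 s_{0i}T_M=T_{(0\,i)M},
 \qquad
 e_{0i}T_M=
 \begin{cases}
  d\,T_M,&\{0,i\}\in M,\\
  0,&0\text{ and }i\text{ both unmatched},\\
  T_{M[i]},&\text{otherwise}.
 \end{cases}
 \label{eq:rules}
\end{equation}
Here \((0\,i)M\) is \(M\) with the two labels exchanged. The matching \(M[i]\)
pairs \(0\) with \(i\) and pairs their former partners with each other. If
only one of them had a partner, that partner becomes unmatched.

Summing these rules with the coefficients in \(H(a)\) defines a real matrix
\(B_\ell(a)\), indexed by \(\mathfrak M_\ell\), such that
\begin{equation}
 H(a)W_c=W_{B_\ell(a)c},
 \qquad
 W_c:=\sum_{M\in\mathfrak M_\ell}c_MT_M.
 \label{eq:B}
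\end{equation}
In particular, \(\mathcal T_\ell=\sum_M\ran T_M\) and its orthogonal
complement are invariant under every \(H(a)\).

For \(\ell=n-1\) a matching is a single pair, so \(B_{n-1}\) has size
\(n(n+1)/2\). Write \(x_i\) for the coefficient of \(\{0,i\}\) and
\(y_{ij}=y_{ji}\) for that of \(\{i,j\}\). The equation \(B_{n-1}c=\mu c\)
reads
\begin{align}
 \mu x_i&=(d+\gamma)a_ix_i
 +\sum_{j\neq i}\bigl[a_ix_j+(a_i+\gamma a_j)y_{ij}\bigr],
 \label{eq:x}\\
 \mu y_{ij}&=\gamma(a_jx_i+a_ix_j)+\gamma S_{ij}y_{ij}.
 \label{eq:y}
\end{align}
In this case the \(T_M\) are linearly independent. To see this, take
\(z=(\ket1+i\ket2)/\sqrt2\) and the product vector with \(\ket3\) on two sites
\(\alpha,\beta\) and \(z\) elsewhere. Its overlap with
\(T_Mz^{\otimes(n-1)}\) is one for \(M=\{\alpha,\beta\}\) and zero otherwise.
By Schur's lemma, the restriction of \(H\) to \(\mathcal T_{n-1}\) is then
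similar to \(B_{n-1}\otimes I\), and \(B_{n-1}\) has real spectrum.

\subsection{Location of the top eigenspace}

\begin{lemma}[Orbits above the \(2\)-design]
\label{lem:above}
Let \(\gamma>0\), let all \(a_i>0\), and let \(\ell\in\{0,1\}\) have the
parity of \(n+1\). The spectral radius \(\mu\) of \(B_\ell(a)\) is a simple
eigenvalue with a positive eigenvector \(c\). Moreover,
\(\lambda_{\max}[H(a)]=\mu\), and the top eigenspace is \(\ran W_c\).
\end{lemma}

\begin{proof}
The matrix \(B_\ell\) is nonnegative. It is irreducible because the
transpositions \((0\,i)\) generate all permutations of the sites. The
Perron--Frobenius theorem gives the first claim and a positive left
eigenvector \(w\). Since the \(T_M\) have nonnegative entries, \(W_c\neq0\).
By Eq.~\eqref{eq:B}, the restriction of \(H\) to \(\mathcal T_\ell\) is a
quotient of \(B_\ell\otimes I\). Its largest eigenvalue is therefore \(\mu\),
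with eigenspace \(\ran W_c\).

It remains to treat \(\mathcal T_\ell^\perp\). Expand powers of \(H\) into
words in the letters \(e_{0i}\) and \(s_{0i}\), which carry the weights
\(a_i\) and \(\gamma a_i\). The zero case of Eq.~\eqref{eq:rules} does not
occur for \(\ell\leq1\). Thus a letter \(\mathsf g\) sends \(T_M\) to
\(d^\nu T_{\mathsf gM}\) with \(\nu\in\{0,1\}\). Define a Markov chain that,
in the state \(M\), applies \(\mathsf g\) with probability
\begin{equation}
 \frac{\operatorname{wt}(\mathsf g)\,d^\nu\,w_{\mathsf gM}}{\mu\,w_M}.
\end{equation}
These numbers sum to one and are bounded below by some \(p>0\).

As an operator, a word equals \(d^{\,b}\) times a Brauer diagram, where \(b\)
is the number of closed loops. A diagram has norm at most \(d^{(n+1)/2}\) and
sends \(T_M\) to \(d^{\nu'}T_{M'}\) with \(\nu'\geq0\). Hence \(b\) is at most
the sum of the exponents \(\nu\) along the word. For a word of length \(L\)
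and a fixed initial matching, it follows that the weight times the norm is at
most \(K\mu^L\) times the probability, with
\(K=d^{(n+1)/2}\max w/\min w\).

Consider the word of length \(n\) that applies
\(e_{01},s_{02},e_{03},s_{04},\ldots\) in this order. It creates the pairs
\(\{1,2\},\{3,4\},\ldots\), followed by \(\{0,n\}\) if \(n\) is odd. Its range
lies in \(\mathcal T_\ell\), and so does the range of every word containing it
as a consecutive subword. The words of length \(nL\) that avoid it have total
probability at most \((1-p^n)^L\). A unit eigenvector
\(\psi\perp\mathcal T_\ell\) with eigenvalue \(\lambda\) therefore satisfies
\begin{equation}
 |\lambda|^{nL}=|\ip\psi{H^{nL}\psi}|\leq K\mu^{nL}(1-p^n)^L.
\end{equation}
Letting \(L\to\infty\) gives \(|\lambda|<\mu\).
\end{proof}

For \(\gamma<0\) we combine an exact calculation at one point with a
statement that excludes level crossings. Put \(m=d+n-1\) and
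\begin{equation}
 \mu_\ell=\frac12\Bigl[m+\gamma(n-1)
 +\sqrt{[m+\gamma(n+1)]^2-4\gamma\ell(\ell+d-2)}\Bigr].
 \label{eq:mu-ell}
\end{equation}

\begin{lemma}[Equal weights]
\label{lem:equal}
For \(q\neq\qH\), the largest eigenvalue of \(H(1,\ldots,1)\) is
\(\mu_{\ell(q)}\), and it is attained in \(\mathcal T_{\ell(q)}\).
\end{lemma}

\begin{lemma}[No level crossing below the \(2\)-design]
\label{lem:rigid}
Let \(-2/d\leq\gamma<0\), and let all \(a_i>0\). If the top eigenspace of
\(H(a)\) contains a nonzero vector of \(\mathcal T_{n-1}\), then it is a
single copy of \(\mathcal S_{n-1}\) contained in \(\mathcal T_{n-1}\).
\end{lemma}

These lemmas are proved in Appendices~\ref{app:equal} and \ref{app:rigid}.

\subsection{Support function for any number of clones}

\begin{theorem}[One-to-\(n\) orthogonal-orbit support function]
\label{thm:support}
Let \(d\geq3\), \(n\geq2\), and \(q\in[0,1]\). Let \(\ell=\ell(q)\) be given
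by Eq.~\eqref{eq:ell}, where at \(q=\qH\) the value from either side may be
used. For all \(a\in[0,\infty)^n\),
\begin{equation}
 h_q^{(d,n)}(a)=\frac{d-q}{(d-1)(d+2)}
 \Bigl(\sum_{i=1}^na_i+\mu(a)\Bigr),
 \label{eq:support}
\end{equation}
where \(\mu(a)\) is the largest real eigenvalue of \(B_\ell(a)\). If
\(q\neq\qH\) and all \(a_i>0\), this eigenvalue is simple. The top eigenspace
of \(H(a)\) is then \(\ran W_c\simeq\mathcal S_\ell\), where \(c\) is the
corresponding eigenvector.
\end{theorem}

\begin{proof}
Assume first that all weights are positive. For \(q>\qH\), apply
Lemmas~\ref{lem:spectral} and \ref{lem:above}. For \(q<\qH\), let
\(\mu^\perp(a)\) be the largest eigenvalue of \(H(a)\) on
\(\mathcal T_{n-1}^\perp\), and consider
\begin{equation}
 \mathcal U=\{a\in(0,\infty)^n:\mu(a)\geq\mu^\perp(a)\}.
\end{equation}
Both functions are continuous, so \(\mathcal U\) is closed in
\((0,\infty)^n\). By Lemma~\ref{lem:rigid} the inequality is strict at every
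point of \(\mathcal U\), so \(\mathcal U\) is also open. By
Lemma~\ref{lem:equal} it is nonempty. Hence \(\mathcal U=(0,\infty)^n\), and
Lemmas~\ref{lem:spectral} and \ref{lem:rigid} give all the claims.

Equation~\eqref{eq:support} extends to vanishing weights and to \(q=\qH\) by
continuity. Indeed, \(\mu\) is the spectral radius of a nonnegative matrix on
one side and the largest eigenvalue of a Hermitian operator on the other.
\end{proof}

For \(n=2\), the matrix \(A_d(S+B_1)\) is the \(3\times3\) matrix of
Ref.~\cite{CS2026}, up to the order of the basis. For \(q\leq\qH\), the
theorem replaces a problem of dimension \(d^{n+1}\) by the \(n(n+1)/2\)
equations \eqref{eq:x} and \eqref{eq:y}. At \(\gamma=0\) the top eigenvector
has \(y_{ij}=0\), and they reduce to the \(n\times n\) problem of universal
cloning \cite{KRK2013,NPR2023}.

For \(q>\qH\), the matrix has size \(n!!\) for odd \(n\) and \((n+1)!!\) for
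even \(n\). It can be reduced when weights repeat, because the Perron vector
is invariant under the permutations that preserve \(a\). Suppose that the
outputs fall into \(t\) classes of equal weight. An orbit of matchings is then
fixed by the class of the partner of \(0\), the class of the unmatched site,
and the numbers of pairs joining different classes. For fixed \(t\) this
leaves \(O(n^{t(t-1)/2})\) unknowns.

\section{Optimal channels and the symmetric point}
\label{sec:channels}

\subsection{Explicit channels and their uniqueness}

Let \(c\) be the eigenvector in Theorem~\ref{thm:support}. By Schur's lemma we
can scale it so that \(W_c\) is an isometry. Given an orthonormal basis
\(\{\theta_\nu\}\) of \(\mathcal S_\ell\), define
\begin{equation}
 K_\nu\psi=\sqrt{\frac d{d_\ell}}\,
 \bigl(\psi^T\otimes I_{1\ldots n}\bigr)W_c\theta_\nu,
 \qquad
 \Phi_c(\rho)=\sum_{\nu=1}^{d_\ell}K_\nu\rho K_\nu^\dagger,
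\end{equation}
where the row vector \(\psi^T\) acts on site \(0\).

\begin{theorem}[Optimal cloners]
\label{thm:channels}
Let \(q\neq\qH\), and let all \(a_i>0\). The map \(\Phi_c\) is the only
optimal \(O(d)\)-covariant channel, and its Choi rank is \(d_{\ell(q)}\).
Every optimal channel has the Pareto-optimal fidelities
\(F_i=\partial h_q^{(d,n)}/\partial a_i\). In addition:
\begin{enumerate}
 \item[(i)] if \(q>\qH\) and \(n\) is odd, then \(\Phi_c\) is an isometry and
 is the only optimal CPTP map;
 \item[(ii)] if \(q<\qH\) and \(n\geq3\), then there are infinitely many
 optimal CPTP maps.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spectral} and Theorem~\ref{thm:support}, the optimal Choi
operators are exactly the operators \(W_cZW_c^\dagger\) with \(Z\geq0\) and
\(\Tr_{1\ldots n}(W_cZW_c^\dagger)=I\). Covariance forces
\(Z=(d/d_\ell)I\). This choice is feasible and gives \(\Phi_c\).

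Each \(W_c^\dagger(e_{0i}+\gamma s_{0i})W_c\) is a multiple of the identity,
and \(\Tr Z=d\). The fidelities are therefore the same for all optimal \(Z\).
A support function with a unique contact point is differentiable, and its
gradient is that point. The point is Pareto optimal because the weights are
positive.

In case (i), \(d_\ell=1\), so \(Z\) is fixed and there is one Kraus operator.
In case (ii), \(d_{n-1}\geq d_2>d\). The real-linear map
\(Z\mapsto\Tr_{1\ldots n}(W_cZW_c^\dagger)\) on Hermitian matrices then has a
nonzero kernel, and any small element of the kernel can be added to
\((d/d_\ell)I\).
\end{proof}

As an example, take \(n=3\) and \(q>\qH\). Label the three matchings by the
partner of site \(0\). Then
\begin{equation}
 B_0(a)=
 \begin{pmatrix}
  (d+\gamma)a_1&a_1+\gamma a_3&a_1+\gamma a_2\\
  a_2+\gamma a_3&(d+\gamma)a_2&a_2+\gamma a_1\\
  a_3+\gamma a_2&a_3+\gamma a_1&(d+\gamma)a_3
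 \end{pmatrix},
\end{equation}
and the optimal cloner is
\begin{equation}
 \ket\psi\longmapsto\sqrt d\,\bigl(
 c_1\ket\psi_1\ket{\Gamma_d}_{23}
 +c_2\ket\psi_2\ket{\Gamma_d}_{13}
 +c_3\ket\psi_3\ket{\Gamma_d}_{12}\bigr).
\end{equation}

\subsection{Symmetric fidelity}

Averaging a cloner over permutations of its outputs equalizes the fidelities
and preserves their sum. The best common fidelity is therefore
\(F_{\rm sym}^{(d,n)}(q)=h_q^{(d,n)}(1,\ldots,1)/n\).

\begin{corollary}[Symmetric fidelity]
\label{cor:symmetric}
With \(\ell=\ell(q)\) and \(m=d+n-1\),
\begin{equation}
 F_{\rm sym}^{(d,n)}(q)=
 \frac{(2n+m)A_d+(n-1)C_d
 +\sqrt{[mA_d+(n+1)C_d]^2-4A_dC_d\,\ell(\ell+d-2)}}{2nN_d}.
 \label{eq:Fsym}
\end{equation}
In particular, for odd \(n\) and \(q\geq\qH\),
\begin{equation}
 F_{\rm sym}^{(d,n)}(q)=\frac{2+q}{d+2}+\frac{d-q}{n(d+2)}.
 \label{eq:Fodd}
\end{equation}
For \(n\geq3\), the function \(F_{\rm sym}^{(d,n)}\) has its unique minimum at
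\(\qH\) and is not differentiable there.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:Fsym} follows from Lemmas~\ref{lem:spectral} and
\ref{lem:equal}, and Eq.~\eqref{eq:Fodd} is the case \(\ell=0\). For fixed
\(\ell\), the derivative of Eq.~\eqref{eq:Fsym} at \(C_d=0\) is
\begin{equation}
 \frac1{nN_d}\Bigl[(d-1)(n-1)-\frac{(d+1)\ell(\ell+d-2)}m\Bigr].
\end{equation}
For \(\ell=n-1\), \(0\), and \(1\), this equals
\begin{equation}
 -\frac{2(n-1)(n-2)}{nmN_d},
 \qquad
 \frac{n-1}{n(d+2)},
 \qquad
 \frac{(n-2)(n+d)}{nm(d+2)},
\end{equation}
respectively. For \(n\geq3\), the left derivative at \(\qH\) is thus negative
and the right derivative is positive. By Eq.~\eqref{eq:moment},
\(F_{\rm sym}^{(d,n)}\) is a maximum of affine functions of \(q\). It is
therefore convex, and the minimum is unique.
\end{proof}

The minimum equals the universal value \((2n+d-1)/[n(d+1)]\)
\cite{KeylWerner1999}. For \(n=2\) both one-sided derivatives vanish, and
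Eq.~\eqref{eq:Fsym} becomes the smooth formula of Ref.~\cite{CS2026}. For many
clones,
\begin{equation}
 \lim_{n\to\infty}F_{\rm sym}^{(d,n)}(q)=
 \begin{cases}
  2(d-q)/N_d,&q\leq\qH,\\
  (2+q)/(d+2),&q\geq\qH.
 \end{cases}
\end{equation}

\section{Four-mode fermionic states}
\label{sec:fermions}

Let \(\mathcal H_+\) be the even-parity sector of four fermionic modes. We use
the following identification \cite{OGK2014,CS2026}. Triality provides a
unitary \(\mathcal H_+\to\C^8\) that turns fermionic linear optics into the
defining action of \(SO(8)\). It maps the pure states of concurrence \(C_+\)
onto \(\mathcal O_q^{(8)}\) with \(q=C_+^2\), and the pure Gaussian states
onto \(\mathcal O_0^{(8)}\). Applying this unitary to the input and to every
output preserves all fidelities. Setting \(d=8\) in the preceding sections
therefore gives the following result.

\begin{corollary}[Four-mode cloning with \(n\) outputs]
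For CPTP maps \(\End(\mathcal H_+)\to\End(\mathcal H_+^{\otimes n})\), the
Pareto boundary of every fixed-concurrence family is given by
Theorem~\ref{thm:support} with \(\gamma=(9q-2)/(8-q)\) and \(\qH=2/9\). For
pure Gaussian states,
\begin{equation}
 h_0^{(8,n)}(a)=\frac4{35}\,(S+\mu),
\end{equation}
where \(\mu\) is the largest eigenvalue of Eqs.~\eqref{eq:x} and \eqref{eq:y}
at \(d=8\) and \(\gamma=-1/4\). The symmetric Gaussian fidelity is
\begin{equation}
 F_{\rm sym}^{G}(n)=\frac{11n+29+\sqrt{25n^2+226n+649}}{70n}.
 \label{eq:FG}
\end{equation}
\end{corollary}

At \(n=2\), Eq.~\eqref{eq:FG} gives the value \((51+\sqrt{1201})/140\) of
Ref.~\cite{CS2026}. At \(n=3\) it gives \((31+2\sqrt{97})/105\). Its limit is
\(8/35\), compared with \(2/9\) for universal cloning. The optimal covariant
cloners of Gaussian states have Choi ranks \(8,35,112,\ldots\) for
\(n=2,3,4,\ldots\). For states of maximal concurrence and odd \(n\), the
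optimal cloner has Choi rank one and its symmetric fidelity is
\((3n+7)/(10n)\).

\section{Discussion and conclusions}
\label{sec:conclusions}

We have determined the optimal tradeoff between the local fidelities of any
number of clones on every orthogonal orbit, together with channels that attain
it. This answers the \(1\to n\) question of Ref.~\cite{CS2026}. The case of two
outputs turns out to be exceptional. With three or more outputs, the
\(2\)-design orbit separates two regimes. Below it, the optimal Choi vectors
are superpositions of tensors with a single invariant pair. Above it, they
contain as many invariant pairs as possible.

Theorem~\ref{thm:support} can also be read as a statement of Lieb--Mattis
type. It identifies the ground-state representation of the \(O(d)\)-invariant
Hamiltonian \(-H(a)\) on a star graph with arbitrary positive couplings. The
same interaction on the complete graph with equal couplings was analyzed in
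Ref.~\cite{Ryan2020}.

Some questions remain. We have not treated weights of mixed or negative sign.
They describe the part of the boundary where some clones are made deliberately
poor, which Ref.~\cite{CS2026} does cover for \(n=2\). For \(q>\qH\) and
pairwise distinct weights, we do not know a reduction to a matrix of size
polynomial in \(n\). The local-fidelity problem with several input copies, or
with more than four fermionic modes, is not addressed here.

\appendix

\section{Spectrum at equal weights}
\label{app:equal}

Here we prove Lemma~\ref{lem:equal}. Write \(H=X+\gamma Y\), with
\(X=\sum_ie_{0i}\) and \(Y=\sum_is_{0i}\). Both operators commute with
permutations of the outputs.

\subsection{Symmetric outputs}

Identify \(\C^d\otimes\Sym^n(\C^d)\) with vector fields \(f(\mathbf r)\) on
\(\R^d\) whose components are homogeneous polynomials of degree \(n\). Then
\begin{equation}
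 Xf=\mathbf r\,(\nabla\cdot f),
 \qquad
 Yf=\nabla(\mathbf r\cdot f)-f.
\end{equation}
Identify \(\mathcal S_\ell\) with the harmonic polynomials \(\theta\) of
degree \(\ell\). For \(\ell=n-1,n-3,\ldots\) and \(r=|\mathbf r|\), put
\begin{equation}
 u=\mathbf r\,r^{n-1-\ell}\theta,
 \qquad
 v=\nabla(r^{n+1-\ell}\theta).
\end{equation}
Euler's identity and
\(\nabla^2(r^p\theta)=p(p+2\ell+d-2)r^{p-2}\theta\) give
\begin{equation}
 Hu=(m-\gamma)u+\gamma v,
 \qquad
 Hv=(n+1-\ell)(m+\ell)u+\gamma nv.
\end{equation}
The characteristic polynomial of this block is
\begin{equation}
 \chi_\ell(\mu)=(\mu-m+\gamma)(\mu-\gamma n)-\gamma(n+1-\ell)(m+\ell),
\end{equation}
and its larger root is \(\mu_\ell\) in Eq.~\eqref{eq:mu-ell}.

This root is always an eigenvalue of \(H\). For \(\ell=0\) one has
\(v=(n+1)u\), with eigenvalue \(m+\gamma n\). This equals \(\mu_0\) whenever
\(m+\gamma(n+1)\geq0\), which holds because \(m>n+1\) and \(|\gamma|\leq1\).
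For \(\ell\geq1\), the fields \(u\) and \(v\) are independent. Otherwise
\(r^2\nabla\theta=b\,\mathbf r\,\theta\) for a constant \(b\). The scalar
product with \(\mathbf r\) would give \(b=\ell\), and the divergence would give
\(2\ell=\ell(d+\ell)\), which is impossible.

Every homogeneous polynomial is a sum of harmonic polynomials times even
powers of \(r\). The range of \(H+\gamma\) thus lies in the span of the fields
\(u,v\) and of the fields \(\nabla\theta\) with
\(\theta\in\mathcal S_{n+1}\). On the latter, \(H=\gamma n\). Every eigenvalue
on symmetric outputs is therefore \(-\gamma\), \(\gamma n\), or a root of some
\(\chi_\ell\).

Let \(\gamma>0\). The Perron vector in Lemma~\ref{lem:above} is permutation
invariant, so the top eigenspace is a copy of \(\mathcal S_{\ell(q)}\) with
symmetric outputs. Its eigenvalue is positive and hence differs from
\(-\gamma\). It follows that it lies in the span of the fields \(u,v\) with
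\(\ell=\ell(q)\), and that the eigenvalue is \(\mu_{\ell(q)}\).

Now let \(\gamma=-\eps<0\), so that \(\eps\leq2/3\). Then \(\mu_\ell\)
increases with \(\ell\). Moreover,
\begin{equation}
 \chi_{n-1}(m-1-\eps)=-(1-\eps+2\eps^2)(n-1)-(d-1-2\eps)<0,
\end{equation}
and hence
\begin{equation}
 \mu_{n-1}>m-1-\eps>\eps.
 \label{eq:gap}
\end{equation}
So \(\mu_{n-1}\) is the largest eigenvalue on symmetric outputs. For
\(\ell=n-1\), the fields \(u\) and \(v-2u=r^2\nabla\theta\) are proportional
to \(\sum_iT_{\{0,i\}}\theta\) and \(\sum_{1\leq i<j}T_{\{i,j\}}\theta\). The
eigenvalue is therefore attained in \(\mathcal T_{n-1}\).

\subsection{Other permutation types}

It remains to exclude nonsymmetric outputs for \(\gamma=-\eps\). As in
Ref.~\cite{SJZ2024}, we express the interaction through quadratic Casimir
operators; see Ref.~\cite{GoodmanWallach} for the representation theory. Let
the outputs lie in a \(U(d)\) module of highest weight \(\pi\), where \(\pi\)
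is a partition of \(n\) with \(\pi_1\leq n-1\).

The operator \(X\) commutes with \(\overline U\otimes U^{\otimes n}\). It
equals one half of the sum of the \(U(d)\) Casimir operators of the reference
and of the outputs, minus one half of the total Casimir operator. The Casimir
eigenvalue at highest weight \(\pi\) is \(\sum_j\pi_j(\pi_j+d+1-2j)\), and a
total highest weight is obtained by lowering one entry \(\pi_j\) by one. The
eigenvalues of \(X\) thus have the form \(d+\pi_j-j\), and
\(X\leq d+\pi_1-1\).

The operator \(X-Y\) is the same combination of \(\mathfrak{so}(d)\) Casimir
operators. Their eigenvalue at highest weight \(\tau\) is
\(\sum_{j\leq d/2}\tau_j(\tau_j+d-2j)\). If the outputs have highest weight
\(\tau\), a total highest weight is obtained by lowering one entry by one,
raising one entry by one, or leaving \(\tau\) unchanged. The corresponding
eigenvalues of \(X-Y\) are
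\begin{equation}
 \tau_j+d-1-j,\qquad j-1-\tau_j,\qquad\frac{d-1}2.
\end{equation}
In a basis that diagonalizes a maximal torus of \(SO(d)\), each \(\tau_j\) is
a difference of two entries of a \(U(d)\) weight, and those entries lie in
\([0,\pi_1]\). Hence \(|\tau_j|\leq\pi_1\) and \(X-Y\leq d+\pi_1-2\).
Combining the two bounds gives
\begin{equation}
 H=(1-\eps)X+\eps(X-Y)\leq d+\pi_1-1-\eps\leq m-1-\eps.
\end{equation}
By Eq.~\eqref{eq:gap} this is smaller than \(\mu_{n-1}\), which proves
Lemma~\ref{lem:equal}.

\section{Absence of level crossings below the \texorpdfstring{\(2\)}{2}-design}
\label{app:rigid}

Here we prove Lemma~\ref{lem:rigid}. Throughout,
\(\eps=-\gamma\in(0,2/d]\) and all \(a_i>0\).

\subsection{Dimensions three and four}

In these dimensions the argument of Lieb and Mattis \cite{LiebMattis1962}
applies; for spin one with a biquadratic term see also Ref.~\cite{Munro1976}.
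It suffices to show that the top eigenspace is irreducible under \(SO(d)\),
since by hypothesis it contains a copy of \(\mathcal S_{n-1}\) inside
\(\mathcal T_{n-1}\).

For \(d=3\), each site is a spin one, and
\begin{equation}
 e_{0i}-\eps s_{0i}=(1-\eps)e_{0i}-\eps\,\mathbf S_0\cdot\mathbf S_i.
\end{equation}
In the \(S^z\) basis, \(\Gamma_3\) is proportional to
\(\sum_k(-1)^k\ket{k,-k}\). After conjugation by \((-1)^{S_0^z}\), all
off-diagonal entries of \(H\) are nonnegative. Those that transfer one unit of
magnetization between sites \(0\) and \(i\) are positive. These transfers
connect all basis states of total magnetization zero, so the largest
eigenvalue on that subspace is simple. Every irreducible representation of
\(SO(3)\) has exactly one state of magnetization zero, and the claim follows.

For \(d=4\), write \(\C^4=\C^2\otimes\C^2\) as a representation of
\(SU(2)\times SU(2)\). Let \(\Pi_i\) and \(\Pi_i'\) be the singlet projectors
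of the first and second factors on sites \(0,i\). Then
\(e_{0i}=4\Pi_i\Pi_i'\) and \(s_{0i}=(I-2\Pi_i)(I-2\Pi_i')\), so
\begin{equation}
 e_{0i}-\eps s_{0i}=4(1-\eps)\Pi_i\Pi_i'+2\eps(\Pi_i+\Pi_i')-\eps I.
\end{equation}
Conjugation by \(\sigma^z\otimes\sigma^z\) on site \(0\) makes the entries of
both projectors nonnegative. The same argument now applies on the subspace
where both total magnetizations take their smallest nonnegative value. Every
irreducible component meets this subspace in exactly one dimension.

\subsection{Dimensions five and higher: the positive eigenvector}

From now on \(d\geq5\), so \(\eps\leq2/5\). Rescale the weights so that
\(\lambda_{\max}[H]=1\). The indices \(i,j,k\) denote distinct outputs, and
\begin{equation}
 g_{ij}=\frac1{1+\eps S_{ij}},
 \qquad
 p_{ij}=a_i-\eps a_j.
\end{equation}

We first record three bounds. The trial vector
\(\overline z\otimes z^{\otimes n}\), with \(z=(\ket1+i\ket2)/\sqrt2\), gives
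\(S\leq1\). A maximally mixed, uncorrelated output \(j\) contributes
\(a_j(1-\eps)/d\geq0\) to the expectation of \(H\). Taking the maximally
entangled state on \(0,i\) and all other outputs maximally mixed gives
\((d-\eps)a_i\leq1\). Finally,
\(g_{ij}/g_{ik}=1+\eps g_{ij}(a_j-a_k)\). Therefore
\begin{equation}
 S\leq1,
 \qquad
 \eps a_i\leq\frac2{23}<0.09,
 \qquad
 g_{ij}\leq1.09\,g_{ik}.
 \label{eq:basic}
\end{equation}

For \(\mu\geq1\), solve Eq.~\eqref{eq:y} for \(y_{ij}\) and substitute in
Eq.~\eqref{eq:x}. This gives \(\mu x=\mathsf M(\mu)x\), where the
\(n\times n\) matrix \(\mathsf M(\mu)\) has off-diagonal entries
\begin{equation}
 a_i\Bigl(1-\frac{\eps p_{ij}}{\mu+\eps S_{ij}}\Bigr)>0.
\end{equation}
By the Perron--Frobenius theorem, its largest real eigenvalue
\(\varrho(\mu)\) has a positive eigenvector. The function \(\varrho\) is
continuous and bounded, and the hypothesis of the lemma gives
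\(\varrho(1)\geq1\). Hence \(\varrho(\mu)=\mu\) for some \(\mu\geq1\). Such a
\(\mu\) is an eigenvalue of \(H\), so \(\mu=1\).

We thus have a solution \(c=(x,y)\) of Eqs.~\eqref{eq:x} and \eqref{eq:y} with
\(\mu=1\) and all \(x_i>0\). Normalize it by \(\sum_ix_i=1\), and put
\(\xi_i=x_i/a_i\). Then \(y_{ij}=-\eps g_{ij}a_ia_j(\xi_i+\xi_j)\).

For \(\theta\in\mathcal S_{n-1}\) and a pair \(M\), the tensor
\(\cc_{\alpha\beta}T_M\theta\) equals \(d\theta\), \(\theta\), or \(0\) when
\(M\) shares two, one, or no sites with \(\{\alpha,\beta\}\). Consequently
\(\cc_{0i}W_c\theta=\zeta_i\theta\), where
\(\zeta_i=dx_i+\sum_{j\neq i}(x_j+y_{ij})\). This definition and
Eq.~\eqref{eq:x} give, respectively,
\begin{align}
 \zeta_i&=1+(d-1)x_i-\eps a_i\sum_{j\neq i}a_jg_{ij}(\xi_i+\xi_j),
 \label{eq:zeta1}\\
 \zeta_i&=(1+\eps a_i)\xi_i-\eps^2\sum_{j\neq i}a_j^2g_{ij}(\xi_i+\xi_j).
 \label{eq:zeta2}
\end{align}
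The sum in Eq.~\eqref{eq:zeta1} is at most \(\xi_i+1\). Comparing the two
equations yields
\begin{equation}
 [1-(d-1-2\eps)a_i]\,\xi_i\geq1-\eps a_i.
\end{equation}
Since \(d-1-2\eps\geq\eps\), we obtain \(\xi_i\geq1\), that is,
\(a_i\leq x_i\). The sum in Eq.~\eqref{eq:zeta1} is then at most \(2\xi_i\),
and the last term of Eq.~\eqref{eq:zeta2} has modulus at most
\(\frac25\cdot\frac2{23}\cdot2\xi_i<0.07\,\xi_i\). With
\(r_i=\zeta_i/\xi_i\), we conclude that
\begin{gather}
 0.93+\eps a_i\leq r_i\leq1.09,
 \label{eq:r}\\
 1+0.8(d-1)x_i\leq\zeta_i\leq1+(d-1)x_i.
 \label{eq:zeta}
\end{gather}

We need two consequences. First, \(S\leq a_i+1-x_i\), and so
\begin{equation}
 S\zeta_i\leq1.09\,x_i+(1-x_i)[1+(d-1)x_i]
 \leq\kappa:=1.09+\frac{d-1}4.
 \label{eq:kappa}
\end{equation}
Second,
\begin{equation}
 a_j<\eps a_i\quad\Longrightarrow\quad\zeta_j\leq\zeta_i.
 \label{eq:monotone}
\end{equation}
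Indeed, \(x_i/\zeta_i=a_i/r_i\), so Eqs.~\eqref{eq:r} and \eqref{eq:zeta} give
\begin{equation}
 1-\frac1{\zeta_j}\leq\frac{(d-1)a_j}{0.93}
 \leq\frac{0.4\,(d-1)a_i}{0.93}
 \leq\frac{0.8\,(d-1)a_i}{1.09}
 \leq1-\frac1{\zeta_i}.
\end{equation}

\subsection{An identity for the contractions}

Let \(\psi\) be any vector with \(H\psi=\psi\). We must show that
\(\psi\in\ran W_c\). Define
\begin{equation}
 u_i=\frac{\cc_{0i}\psi}{\zeta_i},
 \qquad
 \phi_{ij}=\cc_{ij}\psi.
\end{equation}
The tensor \(u_i\) lives on the outputs other than \(i\). Let \(u_i^{(j)}\) be
\(u_i\) with site \(j\) renamed \(0\). Then \(u_i^{(j)}\), \(u_j^{(i)}\), and
\(\phi_{ij}\) all live on site \(0\) and the outputs other than \(i,j\). On
this space define the positive semidefinite operators
\begin{equation}
 E_{ij}=\sum_{k\neq i,j}a_ke_{0k},
 \qquad
 V_{ij}=\sum_{k\neq i,j}a_k(I-s_{0k}),
\end{equation}
and the vectors
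\begin{equation}
 \sigma_{ij}=p_{ij}\zeta_iu_i^{(j)}+p_{ji}\zeta_ju_j^{(i)},
 \qquad
 \omega_{ij}=\xi_iu_i^{(j)}+\xi_ju_j^{(i)},
 \qquad
 \delta_{ij}=u_i^{(j)}-u_j^{(i)}.
\end{equation}

If the one remaining site of \(\{0,i,j\}\) is always named \(0\), then
\begin{equation}
 \cc_{0i}e_{0j}=\cc_{0j},
 \qquad
 \cc_{0i}s_{0j}=\cc_{ij},
 \qquad
 \cc_{ij}e_{0i}=\cc_{0i},
 \qquad
 \cc_{ij}s_{0i}=\cc_{0j}.
\end{equation}
Also \(\cc_{0i}e_{0i}=d\,\cc_{0i}\) and \(\cc_{0i}s_{0i}=\cc_{0i}\). Apply
\(\cc_{0i}\) and \(\cc_{ij}\) to \(H\psi=\psi\). The result is the closed
system
\begin{align}
 [1-(d-\eps)a_i]\,\zeta_iu_i
 &=\sum_{j\neq i}a_j\bigl(\zeta_ju_j^{(i)}-\eps\phi_{ij}\bigr),
 \label{eq:closed1}\\
 \phi_{ij}&=g_{ij}\bigl[\sigma_{ij}+(E_{ij}+\eps V_{ij})\phi_{ij}\bigr].
 \label{eq:closed2}
\end{align}
In the \(j\)th term of Eq.~\eqref{eq:closed1}, and of the next equation, site
\(0\) is renamed back to \(j\). Substituting Eq.~\eqref{eq:closed2} into
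Eq.~\eqref{eq:closed1} gives
\begin{equation}
 b_i\zeta_iu_i=\sum_{j\neq i}a_j\Bigl[(1-\eps g_{ij}p_{ji})\zeta_ju_j^{(i)}
 -\eps g_{ij}(E_{ij}+\eps V_{ij})\phi_{ij}\Bigr],
 \label{eq:closed3}
\end{equation}
where \(b_i=1-(d-\eps)a_i+\eps\sum_{j\neq i}a_jg_{ij}p_{ij}\).

Put \(f_{ij}=x_ix_jr_j(1-\eps g_{ij}p_{ji})\), and note that
\(x_jr_j=a_j\zeta_j\). We claim that
\begin{equation}
 \sum_{j\neq i}f_{ij}=\sum_{j\neq i}f_{ji}=b_ix_i\zeta_i.
 \label{eq:balance}
\end{equation}
For the first sum, apply Eq.~\eqref{eq:closed3} to the eigenvector
\(W_c\theta\). There \(u_i=\theta\), and \(\phi_{ij}\) is a multiple of
\(\theta\), which \(E_{ij}\) and \(V_{ij}\) annihilate. For the second sum, use
\(x=\mathsf M(1)x\), which reads
\(b_ix_i=a_i\sum_{j\neq i}(1-\eps g_{ij}p_{ij})x_j\).

Take the inner product of Eq.~\eqref{eq:closed3} with \(x_iu_i\), sum over
\(i\), and take the real part. By Eq.~\eqref{eq:balance}, the left side
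becomes \(\frac12\sum_{i\neq j}f_{ij}(\|u_i\|^2+\|u_j\|^2)\). Hence
\begin{equation}
 \frac12\sum_{i\neq j}f_{ij}\|\delta_{ij}\|^2
 +\eps\sum_{i<j}a_ia_j\re\ip{\omega_{ij}}{g_{ij}(E_{ij}+\eps V_{ij})\phi_{ij}}
 =0.
 \label{eq:identity}
\end{equation}

We now omit the subscripts \(ij\) where no confusion can arise. Let
\begin{equation}
 G=(g^{-1}-\eps V)^{-1}
 =\Bigl(I+\eps\sum_{k\neq i,j}a_ks_{0k}\Bigr)^{-1},
 \qquad
 \Lambda=G-g=\eps gGV.
\end{equation}
Taking outputs \(i\) and \(j\) maximally mixed in \(H\leq I\) shows that
\(\sum_{k\neq i,j}a_k(e_{0k}-\eps s_{0k})\leq I\). Together with
\(0\leq V\leq2S_{ij}\), this gives
\begin{equation}
 E\leq G^{-1}\leq g^{-1},
 \qquad
 G\leq\frac1{1-\eps S_{ij}},
 \qquad
 0\leq\Lambda\leq\frac{2\eps}{1-\eps^2}<1.
 \label{eq:operators}
\end{equation}
Equation~\eqref{eq:closed2} is equivalent to \(\phi=G(\sigma+E\phi)\), so
\begin{equation}
 g(E+\eps V)\phi=\phi-g\sigma=gE\phi+\Lambda E\phi+\Lambda\sigma.
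\end{equation}
Equation~\eqref{eq:identity} becomes \(I_0+I_1+I_2+I_3=0\), where \(I_0\) is
its first term and
\begin{equation}
 \begin{gathered}
 I_1=\eps\sum_{i<j}a_ia_j\,g\re\ip\omega{E\phi},
 \qquad
 I_2=\eps\sum_{i<j}a_ia_j\re\ip{\Lambda\omega}{E\phi},\\
 I_3=\eps\sum_{i<j}a_ia_j\re\ip\omega{\Lambda\sigma}.
 \end{gathered}
\end{equation}

\subsection{Estimates}

For a triple \(\{i,j,k\}\), write \(t_i=\cc_{jk}u_i\), and similarly \(t_j\)
and \(t_k\). All three live on the outputs outside the triple. Let
\(\sum_{(i,j,k)}\) denote a sum over ordered triples, which is empty for
\(n=2\). We compare the four terms with
\begin{equation}
 \mathcal D_1=\sum_{i<j}x_ix_j\|\delta_{ij}\|^2,
 \qquad
 \mathcal D_2=\sum_{(i,j,k)}x_ix_kr_k\,a_jg_{ij}\|t_k\|^2.
\end{equation}
The first measures how much the tensors \(u_i\) differ, and the second
measures their traces.

\emph{The terms \(I_0\) and \(I_1\).}
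Since \(\cc_{0k}\phi_{ij}=\zeta_kt_k\) and \(\cc_{0k}u_i^{(j)}=t_i\),
\begin{equation}
 I_1=\frac\eps2\sum_{(i,j,k)}x_ix_kr_k\,a_jg_{ij}
 \bigl(\|t_k\|^2+\|t_i\|^2-\|t_i-t_k\|^2\bigr).
\end{equation}
The terms with \(\|t_k\|^2\) sum to \(\mathcal D_2\). In the terms with
\(\|t_i\|^2\), exchange \(i\) and \(k\). By Eqs.~\eqref{eq:basic} and
\eqref{eq:r}, they sum to at least
\((0.93/1.09^2)\mathcal D_2\geq0.78\,\mathcal D_2\). For the remaining terms,
\(t_i-t_k=\cc_{0j}\delta_{ik}\), so Eqs.~\eqref{eq:basic} and
\eqref{eq:operators} give
\begin{equation}
 \sum_{j\neq i,k}a_jg_{ij}\|t_i-t_k\|^2
 \leq1.09\,g_{ik}\ip{\delta_{ik}}{E_{ik}\delta_{ik}}
 \leq1.09\,\|\delta_{ik}\|^2.
\end{equation}
Using \(f_{ik}\geq x_ix_kr_k(1-\eps a_k)\), we obtain
\begin{equation}
 I_0+I_1\geq\frac12\sum_{i\neq k}x_ix_kr_k(1-\eps a_k-1.09\,\eps)
 \|\delta_{ik}\|^2+0.89\,\eps\mathcal D_2.
\end{equation}
With \(\eta=\eps a_k\in[0,0.09]\), the factor
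\(r_k(1-\eps a_k-1.09\,\eps)\) is at least \((0.93+\eta)(0.564-\eta)\). This
concave function exceeds \(0.48\) at both endpoints. Therefore
\begin{equation}
 I_0+I_1\geq0.48\,\mathcal D_1+0.89\,\eps\mathcal D_2.
 \label{eq:I01}
\end{equation}

\emph{The term \(I_2\).}
We first show that \(\mathcal D_1\) controls the antisymmetric parts of the
\(u_i\). Fix a triple. Regard \(u_i\), \(u_j\), and \(u_k\) as matrices in the
ordered sites \((j,k)\), \((k,i)\), and \((i,j)\), with entries in the tensor
space of the other outputs. Let \(u_i^-,u_j^-,u_k^-\) be their antisymmetric
parts. With these orderings,
\(\|\delta_{ij}\|=\|u_i-u_j^T\|\geq\|u_i^-+u_j^-\|\), and likewise cyclically.
Summing the squares gives
\begin{equation}
 \|\delta_{ij}\|^2+\|\delta_{jk}\|^2+\|\delta_{ki}\|^2
 \geq\|u_i^-\|^2+\|u_j^-\|^2+\|u_k^-\|^2+\|u_i^-+u_j^-+u_k^-\|^2.
 \label{eq:triangle}
\end{equation}
Now use convexity of \(v\mapsto\ip v{Vv}\), the identity
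\(\ip{u_i}{(I-s_{jk})u_i}=2\|u_i^-\|^2\), and \(a_j\leq x_j\). Together with
Eq.~\eqref{eq:triangle} and \(\sum_kx_k=1\), they yield
\begin{align}
 \mathcal L:=\sum_{i<j}a_ia_j\frac{\ip\omega{V\omega}}{\xi_i+\xi_j}
 &\leq\sum_{(i,j,k)}x_ia_ja_k\ip{u_i}{(I-s_{jk})u_i}\nonumber\\
 &\leq4\sum_{i<j<k}x_ix_jx_k
 \bigl(\|u_i^-\|^2+\|u_j^-\|^2+\|u_k^-\|^2\bigr)
 \leq4\mathcal D_1.
\end{align}
Next, Eqs.~\eqref{eq:operators} and \eqref{eq:kappa} give
\begin{gather}
 \Lambda E\Lambda\leq\Lambda G^{-1}\Lambda=\eps^2g^2GV^2
 \leq\frac{2\eps^2gS}{1-\eps^2}\,V,\\
 \ip\phi{E\phi}=\sum_{k\neq i,j}a_k\zeta_k^2\|t_k\|^2
 \leq\frac\kappa S\sum_{k\neq i,j}x_kr_k\|t_k\|^2.
\end{gather}
We also have
\(\mathcal D_2=\sum_{i<j}a_ia_j(\xi_i+\xi_j)g_{ij}
\sum_{k\neq i,j}x_kr_k\|t_k\|^2\). Apply the Cauchy--Schwarz inequality first
to the form defined by \(E\) and then to the sum over pairs. This gives
\begin{equation}
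 I_2^2\leq\frac{2\eps^4\kappa}{1-\eps^2}\,\mathcal L\,\mathcal D_2
 \leq\frac{8\eps^3\kappa}{1-\eps^2}\,\mathcal D_1\cdot\eps\mathcal D_2.
\end{equation}
The quantity \((2/d)^3\kappa\) decreases with \(d\), so
\(\eps^3\kappa\leq0.064\cdot2.09\). Since \(1-\eps^2\geq0.84\), the prefactor
is less than \(1.28\), which is less than \(4\cdot0.37\cdot0.87\). The
inequality between the arithmetic and geometric means now gives
\begin{equation}
 |I_2|\leq0.37\,\mathcal D_1+0.87\,\eps\mathcal D_2.
 \label{eq:I2}
\end{equation}

\emph{The term \(I_3\).}
Fix a pair, labeled so that \(a_i\geq a_j\). Put \(P=p_{ij}\zeta_i\) and
\(Q=p_{ji}\zeta_j\). If \(Q\geq0\), then
\(P+Q\geq P\geq(1-\eps)a_i\zeta_i\). If \(Q<0\), then \(a_j<\eps a_i\), and
Eq.~\eqref{eq:monotone} gives
\(P+Q\geq(p_{ij}+p_{ji})\zeta_i\geq(1-\eps)a_i\zeta_i\). In both cases
\begin{equation}
 P+Q\geq0.6\cdot0.93\,a_i\xi_i.
\end{equation}
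Furthermore,
\begin{equation}
 |\xi_jP-\xi_iQ|
 =\xi_i\xi_j\bigl|a_i(r_i+\eps r_j)-a_j(r_j+\eps r_i)\bigr|
 \leq1.4\cdot1.09\,a_i\xi_i\xi_j.
\end{equation}
From the definitions,
\begin{equation}
 \frac{\sigma}{P+Q}-\frac{\omega}{\xi_i+\xi_j}
 =\frac{\xi_jP-\xi_iQ}{(\xi_i+\xi_j)(P+Q)}\,\delta_{ij}.
\end{equation}
Since \(0\leq\Lambda\leq I\), any two vectors satisfy
\(\re\ip v{\Lambda v'}\geq-\frac14\|v-v'\|^2\). Using
\(\xi_i+\xi_j\geq\xi_j\), we find
\begin{equation}
 \re\ip\omega{\Lambda\sigma}
 \geq-\frac{(\xi_jP-\xi_iQ)^2}{4(\xi_i+\xi_j)(P+Q)}\|\delta_{ij}\|^2
 \geq-1.05\,a_i\xi_i\xi_j\|\delta_{ij}\|^2.
\end{equation}
Because \(\eps a_i<0.09\), summing over pairs gives
\begin{equation}
 I_3\geq-0.1\,\mathcal D_1.
 \label{eq:I3}
\end{equation}

\subsection{Completion of the proof}

Equations~\eqref{eq:I01}, \eqref{eq:I2}, and \eqref{eq:I3} imply
\begin{equation}
 0=I_0+I_1+I_2+I_3\geq0.01\,\mathcal D_1+0.02\,\eps\mathcal D_2.
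\end{equation}
Thus \(\mathcal D_1=\mathcal D_2=0\). By Eq.~\eqref{eq:triangle} every
\(u_i\) is symmetric, and by \(\mathcal D_2=0\) it is traceless. For \(n=2\)
both properties are automatic. Since all \(\delta_{ij}\) vanish, the \(u_i\)
are equal to one tensor \(\theta\in\mathcal S_{n-1}\).

The vector \(\psi'=\psi-W_c\theta\) satisfies \(H\psi'=\psi'\) and
\(\cc_{0i}\psi'=0\) for every \(i\). Hence
\(\psi'=-\eps\sum_ia_is_{0i}\psi'\). Since \(\eps S<1\), this forces
\(\psi'=0\). The top eigenspace is therefore \(\ran W_c\), which proves
Lemma~\ref{lem:rigid}.

\end{document}
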